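\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=red, linkcolor=red, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{A characterization of removable sets for nonlocal minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

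\begin{abstract}
We show that a relatively closed subset of an open set $\Omega\subset\R^n$ is removable for nonlocal minimal graphs if and only if its $(n-s)$-dimensional Hausdorff measure is zero. The $W^{s,1}_{\loc}$-regularity required of solutions away from the singular set can be lowered, but it cannot be dropped: we construct continuous weak solutions of the nonlocal minimal surface equation that have no fractional Sobolev regularity in any ball, as well as weak solutions with unbounded isolated singularities. This answers questions of Kim and of Cozzi--Lombardini.
\end{abstract}

\maketitle

\section{Introduction}

Sets of $(n-1)$-dimensional Hausdorff measure zero are removable for the minimal surface equation in an open set $\Omega\subset\R^n$, with no growth condition on the solution. For a point this goes back to Bers~\cite{Ber51}, and for compact sets to Nitsche~\cite{Nit65} ($n=2$) and De~Giorgi--Stampacchia~\cite{DGS65}. Serrin~\cite{Ser65} treated more general quasilinear equations. The singular set may also reach $\partial\Omega$, as shown by Nitsche~\cite{Nit65} in the plane and by Miranda~\cite{Mir77} and Simon~\cite{Sim77} in all dimensions.

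In this paper we determine the removable sets for the nonlocal version of the equation. Fix $n\ge1$ and $s\in(0,1)$. The graph of a measurable function $u:\R^n\to\R$ is a \emph{nonlocal minimal graph} in $\Omega$ if its subgraph locally minimizes, in $\Omega\times\R$, the $s$-perimeter of Caffarelli--Roquejoffre--Savin~\cite{CRS10}. The associated \emph{nonlocal minimal surface equation} is
\begin{equation}\label{eq-NMSE}
\mathscr{H}_su(x)\coloneqq 2\,\mathrm{p.v.}\int_{\R^n}G_s\left(\frac{u(x)-u(y)}{|x-y|}\right)\frac{\mathrm{d}y}{|x-y|^{n+s}}=0,
\end{equation}
where $G_s(t)=\int_0^t(1+\tau^2)^{-(n+1+s)/2}\dd\tau$. Cozzi--Lombardini~\cite[Theorem~1.10]{CL21} proved that the graph of $u$ is a nonlocal minimal graph in $\Omega$ if and only if $u\in W^{s,1}_{\loc}(\Omega)$ and $u$ solves \eqref{eq-NMSE} weakly in $\Omega$. In that case $u$ is smooth in $\Omega$; see also Cabr\'e--Cozzi~\cite{CC19}.

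The closest earlier result is due to Kim~\cite{Kim25}, who proved that \emph{compact} sets of $(s,1)$-capacity zero are removable for $W^{s,1}_{\loc}$ solutions of \eqref{eq-NMSE} and of related equations. By Ponce--Spector~\cite[Theorem~2.1]{PS20}, a set has $(s,1)$-capacity zero exactly when it is $\mathcal{H}^{n-s}$-null. Kim asked whether compactness is needed. He also repeated a question from \cite{CL21}: the weak formulation of \eqref{eq-NMSE} makes sense for every measurable function, so must a weak solution lie in $W^{s,1}_{\loc}$? We answer both questions, and we prove that the condition on the size of the set is necessary.

As in \cite{Kim25}, we work with a class of equations given in the weak form
\begin{equation}\label{eq-main}
\int_{\R^n}\int_{\R^n}\mathscr{A}\left(x,y,\frac{u(x)-u(y)}{|x-y|}\right)\frac{\varphi(x)-\varphi(y)}{|x-y|^{n+s}}\dd y\dd x+\int_\Omega\mathscr{B}(x,u)\varphi\dd x=0,
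\end{equation}
where $\mathscr{A}$ and $\mathscr{B}$ are Carath\'eodory functions. We assume that there are constants $0<\lambda\le\Lambda$ such that
\begin{equation}\label{eq-A}
|\mathscr{A}(x,y,t)|\le\Lambda\quad\text{for all }t,\qquad(\sign t)\mathscr{A}(x,y,t)\ge\lambda\quad\text{for }|t|\ge1,
\end{equation}
and that, for some nonnegative $f\in L^{n/s}_{\loc}(\Omega)$,
\begin{gather}
\sup_{|z|\le M}|\mathscr{B}(\cdot,z)|\in L^1_{\loc}(\Omega)\quad\text{for all }M>0,\label{eq-B1}\\
-(\sign z)\mathscr{B}(x,z)\le f(x)\quad\text{for all }z\ne0.\label{eq-B2}
\end{gather}
These conditions follow from those of \cite{Kim25}. They require neither monotonicity of $\mathscr{A}$ nor a bound on the growth of $\mathscr{B}$ in $z$. For $\mathscr{A}=G_s(t)$, equation \eqref{eq-main} is the weak form of $\mathscr{H}_su+\mathscr{B}(x,u)=0$. We keep the terminology of \cite{Kim25}.

\begin{definition}
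Let $U\subset\Omega$ be open. A measurable function $u:\R^n\to\R$ is a \emph{weak solution} in $U$ if $\mathscr{B}(\cdot,u)\in L^1_{\loc}(U)$ and \eqref{eq-main} holds for all $\varphi\in C_c^\infty(U)$. It is a \emph{solution} in $U$ if, in addition, $u\in W^{s,1}_{\loc}(U)$.
\end{definition}

Our first theorem removes the compactness assumption and asks for less regularity than $W^{s,1}_{\loc}$.

\begin{theorem}\label{thm-main}
There exists $\sigma=\sigma(n,s,\Lambda/\lambda)\in(0,s)$ with the following property. Let $E\subset\Omega$ be relatively closed with $\mathcal{H}^{n-s}(E)=0$, and let $u\in W^{\sigma,1}_{\loc}(\Omega\setminus E)$ be a weak solution of \eqref{eq-main} in $\Omega\setminus E$. Then $u\in L^\infty_{\loc}(\Omega)$ and $u$ is a solution of \eqref{eq-main} in $\Omega$.
\end{theorem}

In particular, the theorem applies to every solution in $\Omega\setminus E$. The condition on $E$ is optimal for each equation in the class.

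\begin{theorem}\label{thm-converse}
Let $E\subset\Omega$ be relatively closed with $\mathcal{H}^{n-s}(E)>0$.
\begin{enumerate}[(i)]
\item There are a ball $U\Subset\Omega$ and a solution of \eqref{eq-main} in $U\setminus E$ that is not a weak solution in $U$.
\item If $\mathscr{B}=0$ and $t\mathscr{A}(x,y,t)\ge0$ for all $t$, then there is a solution in $\Omega\setminus E$ that is not a weak solution in $\Omega$.
\end{enumerate}
\end{theorem}

Together with \cite[Theorem~1.10]{CL21}, the two theorems give the following geometric statement.

\begin{corollary}
Let $E\subset\Omega$ be relatively closed. Every nonlocal minimal graph in $\Omega\setminus E$ is a nonlocal minimal graph in $\Omega$ if and only if $\mathcal{H}^{n-s}(E)=0$.
\end{corollary}

For example, a hyperplane is removable, although it may disconnect $\Omega$.

One would like to dispense with the Sobolev regularity in Theorem~\ref{thm-main} altogether. Our last theorem shows that this is impossible, even for continuous weak solutions of \eqref{eq-NMSE}. Here and below, \emph{periodic} means $\mathbb{Z}^n$-periodic in $x$.

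\begin{theorem}\label{thm-wild}
Let $S\subset\R^n$ be a closed periodic set of Lebesgue measure zero, possibly empty. There is a periodic weak solution $u$ of \eqref{eq-NMSE} in $\R^n$ such that:
\begin{enumerate}[(i)]
\item $u$ is continuous in $\R^n\setminus S$;
\item $u$ is essentially unbounded in every neighborhood of every point of $S$;
\item $u\notin W^{\sigma,1}(B)$ for every ball $B$ and every $\sigma\in(0,1)$.
\end{enumerate}
\end{theorem}

The case $S=\emptyset$ answers the question of Cozzi--Lombardini in the negative. The case $S=\mathbb{Z}^n$ shows that a continuous weak solution in a punctured ball need not extend continuously to the center. Kim~\cite[Theorem~5.1]{Kim25} proved that the weak formulation of \eqref{eq-NMSE} persists across relatively closed sets of capacity zero; by Theorem~\ref{thm-wild}, neither boundedness nor Sobolev regularity can be added to that conclusion.

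We now describe the proofs. Theorem~\ref{thm-main} starts, as in \cite{Ser65,Kim25}, from a Caccioppoli estimate for double truncations of $u$. Compactness enters in \cite{Kim25} through the initial integrability needed for Moser's iteration. We use De~Giorgi's iteration instead, in a form that involves only the measures of level sets. It can be started because $u$ is finite almost everywhere. For local bounds on minimizers of nonlocal functionals with linear growth, see \cite{CL21} and Lahti--Li--Nguyen~\cite{LLN26}. The passage from $W^{\sigma,1}$ to $W^{s,1}$ is a counterpart for $p=1$ of the results on very weak solutions by Iwaniec--Sbordone~\cite{IS94}, Lewis~\cite{Lew93}, and Schikorra~\cite{Sch16}.

For Theorem~\ref{thm-converse}, we write a measure supported in $E$ as the nonlocal divergence of a small bounded field and absorb this field into $\mathscr{A}$. Such a representation is dual to the trace inequalities in \cite{PS20}. For equations of fractional $p$-Laplacian type with $p>1$, the sufficiency of a capacity condition is due to Kim--Lee~\cite{KL24}, and its necessity is the subject of a recent preprint of Palatucci~\cite{Pal26}.

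Theorem~\ref{thm-wild} is proved by convex integration, in the tradition of Nash~\cite{Nas54} and M\"uller--\v{S}ver\'ak~\cite{MS03}; see Colombo--Tione~\cite{CT22} for irregular solutions of the $p$-Laplace equation. We replace the value $u(x)$ by a probability measure on $\R$. The equation then becomes quadratic in the distribution function, and its leading part is skew-symmetric. This allows rapid oscillations that shrink the supports of the measures while almost preserving the equation. A small vertical shift removes the remaining error.

We do not determine the best exponent $\sigma$ in Theorem~\ref{thm-main}. In particular, we do not know whether every $\sigma>0$ would do.

Section~\ref{sec-prelim} fixes notation, and Section~\ref{sec-Caccio} contains the Caccioppoli-type estimates. Theorems~\ref{thm-main}, \ref{thm-converse}, and~\ref{thm-wild} are proved in Sections~\ref{sec-RST}, \ref{sec-converse}, and~\ref{sec-weak}, respectively.

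\section{Preliminaries}\label{sec-prelim}

We abbreviate
\[
Dv=v(x)-v(y),\qquad\mathrm{d}m=\frac{\mathrm{d}y\dd x}{|x-y|^{n+s}},\qquad a_u=\mathscr{A}\left(x,y,\frac{Du}{|x-y|}\right),
\]
and $[v]_\sigma=[v]_{W^{\sigma,1}(\R^n)}$, so that $[v]_s=\iint|Dv|\dd m$. If $u$ is a weak solution, then $-u$ is a weak solution of the equation with data $-\mathscr{A}(x,y,-t)$ and $-\mathscr{B}(x,-z)$, which again satisfy \eqref{eq-A}--\eqref{eq-B2}.

We use the fractional Sobolev inequality
\begin{equation}\label{eq-Sobolev}
\|v\|_{L^{n/(n-s)}(\R^n)}\le C_S[v]_s
\end{equation}
for compactly supported $v\in W^{s,1}(\R^n)$, and the compactness of the embedding $W^{s,1}(B)\subset L^1(B)$ for balls $B$; see \cite[Theorems~6.5 and~7.1]{DNPV12}. By scaling,
\begin{equation}\label{eq-scaling}
\int_{\R^n}\min\{\alpha,\beta|z|\}\frac{\mathrm{d}z}{|z|^{n+s}}=C(n,s)\alpha^{1-s}\beta^s\qquad(\alpha,\beta\ge0).
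\end{equation}

\begin{lemma}\label{lem-test}
If $u$ is a weak solution in $U$, then \eqref{eq-main} holds for every bounded $\varphi\in W^{s,1}(\R^n)$ that vanishes outside a compact subset of $U$.
\end{lemma}

\begin{proof}
The mollifications of $\varphi$ are uniformly bounded, are eventually supported in a fixed compact subset of $U$, and converge to $\varphi$ in $W^{s,1}(\R^n)$ and almost everywhere. Since $|a_u|\le\Lambda$ and $\mathscr{B}(\cdot,u)\in L^1_{\loc}(U)$, both terms of \eqref{eq-main} converge.
\end{proof}

\begin{lemma}\label{lem-cutoff}
Let $K$ be compact with $\mathcal{H}^{n-s}(K)=0$. There are compactly supported Lipschitz functions $\psi_j:\R^n\to[0,1]$, each equal to $1$ near $K$, such that $[\psi_j]_s\to0$ and $\psi_j\to0$ almost everywhere.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many open balls $B_{r_i}(x_i)$ with $\sum_ir_i^{n-s}\le2^{-j}$. Let $\psi_j$ be the maximum of the functions $\min\{1,(2-|x-x_i|/r_i)_+\}$. Then $[\psi_j]_s\le C2^{-j}$ and $|\{\psi_j\ne0\}|\le C2^{-j}$.
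\end{proof}

\section{Caccioppoli-type estimates}\label{sec-Caccio}

A \emph{truncation of $u$ at scale $h>0$} is a function $v=\eta T(u)$, where $\eta:\R^n\to[0,1]$ has compact support, $T:\R\to[0,1]$ is nondecreasing and vanishes on $(-\infty,0]$, and both $\eta$ and $T$ have Lipschitz constant at most $1/h$. We write $P=\{v>0\}$.

\begin{lemma}\label{lem-pointwise}
Let $u$ be measurable and let $v$ be a truncation of $u$ at scale $h$. Then
\begin{equation}\label{eq-pointwise}
a_uDv\ge\lambda|Dv|-e,\qquad\text{where }e\ge0\text{ and }\iint e\dd m\le C(n,s)\Lambda h^{-s}|P|.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=T(u)$ and $\vartheta=\min\{1,|x-y|/h\}$. If $|Du|\ge|x-y|$, then $a_uDg\ge\lambda|Dg|$ by \eqref{eq-A}. Otherwise $|Dg|\le\vartheta$. In both cases $a_uDg\ge\lambda|Dg|-2\Lambda\vartheta$. Since $|Dv-\eta(x)Dg|\le|D\eta|\le\vartheta$, we obtain $a_uDv\ge\lambda|Dv|-4\Lambda\vartheta$. Moreover, $Dv=0$ unless $x\in P$ or $y\in P$. We may therefore take $e=4\Lambda\vartheta(\chi_P(x)+\chi_P(y))$ and use \eqref{eq-scaling}.
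\end{proof}

The next lemma fixes the exponent in Theorem~\ref{thm-main}.

\begin{lemma}\label{lem-selfimprove}
There exists $\sigma=\sigma(n,s,\Lambda/\lambda)\in(0,s)$ such that the following holds. If $u\in W^{\sigma,1}_{\loc}(U)$ is a weak solution in $U$, then every truncation $v=\eta T(u)$ with $\supp\eta\subset U$ belongs to $W^{s,1}(\R^n)$.
\end{lemma}

\begin{proof}
Let $\omega(z)=\|v(\cdot+z)-v\|_{L^1(\R^n)}$ and
\[
\omega^*(r)=\sup_{|z|\le r}\omega(z),\qquad I(r)=\iint_{|x-y|>r}|Dv|\dd m=\int_{|z|>r}\frac{\omega(z)}{|z|^{n+s}}\dd z<\infty.
\]
The function $\omega$ is even and subadditive. For $|z|\le r/8$, average the inequality $\omega(z)\le\omega(z')+\omega(z+z')$ over $5r/8<|z'|<7r/8$. Since $\omega^*(r)\le8\omega^*(r/8)$, this gives
\begin{equation}\label{eq-omega}
r^{-s}\omega^*(r)\le C(n,s)\bigl(I(r/2)-I(r)\bigr).
\end{equation}

Let $v_r$ be the standard mollification of $v$ at scale $r$. For $r\le r_0$, with $r_0$ small, it is supported in a fixed compact set $K\subset U$. Moreover,
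\[
0\le v_r\le1,\qquad\|v-v_r\|_{L^1}+r\|\nabla v_r\|_{L^1}\le C\omega^*(r).
\]
Testing the equation with $v_r$, we find
\begin{align*}
\iint_{|x-y|>r}a_uDv\dd m
&=\iint_{|x-y|>r}a_uD(v-v_r)\dd m-\iint_{|x-y|\le r}a_uDv_r\dd m\\
&\quad-\int_K\mathscr{B}(x,u)v_r\dd x\\
&\le C\Lambda r^{-s}\omega^*(r)+\|\mathscr{B}(\cdot,u)\|_{L^1(K)}.
\end{align*}
By \eqref{eq-pointwise} and \eqref{eq-omega}, it follows that
\[
I(r)\le C_1\bigl(I(r/2)-I(r)\bigr)+C_2\qquad(r\le r_0),
\]
where $C_1=C_1(n,s,\Lambda/\lambda)$ and $C_2$ is independent of $r$. Equivalently,
\[
I(r/2)-C_2\ge(1+1/C_1)(I(r)-C_2).
\]
Choose $\sigma\in(0,s)$ with $2^{s-\sigma}<1+1/C_1$. Since $v\in W^{\sigma,1}(\R^n)$, we have
\[
I(2^{-j}r)\le2^{j(s-\sigma)}r^{\sigma-s}[v]_\sigma\qquad(j\ge0).
\]
The last two inequalities force $I(r)\le C_2$ for all $r\le r_0$. Hence $[v]_s\le C_2$.
\end{proof}

We now allow the support of $\eta$ to meet the singular set.

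\begin{lemma}\label{lem-Caccio}
Let $u$ and $E$ be as in Theorem~\ref{thm-main}, and let $v=\eta T(u)$ be a truncation at scale $h$ with $\supp\eta\subset\Omega$. Then
\[
\lambda[v]_s\le C(n,s)\Lambda h^{-s}|P|+\int_\Omega fv\dd x<\infty.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-cutoff} to the compact set $E\cap\supp\eta$. The function $\varphi_j=(1-\psi_j)v$ is a truncation of $u$ whose cutoff $(1-\psi_j)\eta$ is supported in $\Omega\setminus E$. By Lemmas~\ref{lem-selfimprove} and~\ref{lem-test}, it is an admissible test function. Since $u>0$ wherever $\varphi_j>0$, condition \eqref{eq-B2} gives
\[
\iint a_uD\varphi_j\dd m\le\int_\Omega fv\dd x.
\]
We have $D\varphi_j=(1-\psi_j(x))Dv-v(y)D\psi_j$. Hence \eqref{eq-pointwise} yields
\[
\lambda\iint(1-\psi_j(x))|Dv|\dd m\le C\Lambda h^{-s}|P|+\Lambda[\psi_j]_s+\int_\Omega fv\dd x.
\]
Fatou's lemma completes the proof.
\end{proof}

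\section{Removable singularity theorem}\label{sec-RST}

The following bound uses no integral norm of $u$.

\begin{lemma}\label{lem-DG}
There exists $\theta=\theta(n,s,\Lambda/\lambda)>0$ with the following property. Let $u$ be as in Theorem~\ref{thm-main}, and let $B_{2R}=B_{2R}(x_0)\Subset\Omega$ satisfy
\begin{equation}\label{eq-f-small}
C_S\|f\|_{L^{n/s}(B_{2R})}\le\lambda/2.
\end{equation}
If $k\ge0$ and $|B_{2R}\cap\{u>k\}|\le\theta R^n$, then $u\le k+R$ almost everywhere in $B_R$.
\end{lemma}

\begin{proof}
For $j\ge0$, put
\[
h_j=2^{-j-1}R,\quad r_j=R+2h_j,\quad k_j=k+R-2h_j,\quad P_j=B_{r_j}\cap\{u>k_j\}.
\]
The function
\[
v=\min\left\{1,\frac{(r_j-|x-x_0|)_+}{h_j}\right\}\min\left\{1,\frac{(u-k_j)_+}{h_j}\right\}
\]
is a truncation at scale $h_j$. It equals $1$ on $P_{j+1}$, and $\{v>0\}=P_j$. By H\"older's inequality, \eqref{eq-Sobolev}, and \eqref{eq-f-small}, we have $\int fv\dd x\le\frac\lambda2[v]_s$. Since $[v]_s$ is finite, this term can be absorbed in Lemma~\ref{lem-Caccio}. Thus
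\[
|P_{j+1}|^{(n-s)/n}\le C_S[v]_s\le Ch_j^{-s}|P_j|.
\]
For $Y_j=R^{-n}|P_j|$, this reads $Y_{j+1}\le(C2^{js}Y_j)^{n/(n-s)}$. If $Y_0\le\theta$ and $\theta$ is small enough, induction gives $Y_j\le2^{-jn}\theta$. Letting $j\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $x_0\in\Omega$ and choose $R$ so that $B_{2R}(x_0)\Subset\Omega$ and \eqref{eq-f-small} holds. Since $u$ is real-valued, $|B_{2R}\cap\{|u|>k\}|\to0$ as $k\to\infty$. Lemma~\ref{lem-DG}, applied to $u$ and $-u$, shows that $|u|\le M$ almost everywhere in $B_R$ for some $M>0$.

Next, apply Lemma~\ref{lem-Caccio} to $\pm u$, with $T(t)=\min\{1,t_+/M\}$ and $\eta=1$ on $B_R$. This gives $u\in W^{s,1}(B_R)$. Therefore $u\in L^\infty_{\loc}(\Omega)\cap W^{s,1}_{\loc}(\Omega)$, and $\mathscr{B}(\cdot,u)\in L^1_{\loc}(\Omega)$ by \eqref{eq-B1}.

The equation extends across $E$ as in \cite{Kim25}. Given $\varphi\in C_c^\infty(\Omega)$, apply Lemma~\ref{lem-cutoff} to $E\cap\supp\varphi$. Then \eqref{eq-main} holds for $(1-\psi_j)\varphi$. By dominated convergence,
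\[
[\psi_j\varphi]_s\le\|\varphi\|_{L^\infty}[\psi_j]_s+\iint\psi_j(x)|D\varphi|\dd m\to0
\]
and $\int\mathscr{B}(x,u)\psi_j\varphi\dd x\to0$. Hence \eqref{eq-main} holds for $\varphi$.
\end{proof}

\section{Nonremovable sets}\label{sec-converse}

We recall Frostman's lemma \cite[Theorem~8.8]{Mat95}: a compact set $K$ with $\mathcal{H}^{n-s}(K)>0$ supports a nonzero positive measure $\mu_0$ such that $\mu_0(B_r(x))\le r^{n-s}$ for all $x$ and $r$.

\begin{lemma}\label{lem-field}
Let $K$ be compact with $\mathcal{H}^{n-s}(K)>0$. There are a nonzero finite signed measure $\mu$ supported in $K$ and a compactly supported measurable function $b$ on $\R^{2n}$ such that $|b|\le\lambda/2$ and
\[
\iint bD\varphi\dd m=\int\varphi\dd\mu\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\]
\end{lemma}

\begin{proof}
The measure $\mu_0$ has no atoms. Choose a half-open dyadic unit cube $Q_0$ and a Borel set $A\subset Q_0$ with $0<\mu_0(A)<\mu_0(Q_0)$. For $\gamma>0$, put
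\[
\mu=\gamma\left(\chi_A-\frac{\mu_0(A)}{\mu_0(Q_0)}\chi_{Q_0}\right)\mu_0,\qquad
b=|x-y|^{n+s}\sum_{Q\subsetneq Q_0}\mu(Q)\frac{\chi_Q(x)}{|Q|}\frac{\chi_{\widehat Q}(y)}{|\widehat Q|},
\]
where $Q$ runs over dyadic cubes and $\widehat Q$ is the parent of $Q$. For fixed $x\ne y$, at most one cube of side $2^{-j}$ contributes, and only if $2^{-j}\ge|x-y|/(2\sqrt n)$. Its contribution to $b$ has modulus at most $C\gamma(2^j|x-y|)^{n+s}$. Thus the series converges absolutely, and $|b|\le C\gamma\le\lambda/2$ for small $\gamma$.

Write $\varphi_Q$ for the mean of $\varphi$ over $Q$. Since $\mu(Q_0)=0$, telescoping gives
\[
\iint bD\varphi\dd m=\sum_{Q\subsetneq Q_0}\mu(Q)(\varphi_Q-\varphi_{\widehat Q})=\lim_{j\to\infty}\sum_{|Q|=2^{-jn}}\mu(Q)\varphi_Q=\int\varphi\dd\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
There is a point $x_0\in E$ such that $\mathcal{H}^{n-s}(E\cap B_r(x_0))>0$ for all $r>0$. All balls below are centered at $x_0$. Choose $R$ so that $B=B_{3R}\Subset\Omega$ and $C_S\|f\|_{L^{n/s}(B)}\le\lambda/4$. Apply Lemma~\ref{lem-field} to $K=E\cap\overline{B_{R/2}}$.

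The function $\widetilde{\mathscr{A}}=\mathscr{A}-b$ satisfies \eqref{eq-A} with constants $\lambda/2$ and $2\Lambda$. A weak solution in $U$ of the equation with data $(\widetilde{\mathscr{A}},\mathscr{B})$ satisfies \eqref{eq-main} with $\int\varphi\dd\mu$ on the right-hand side. Hence, for $K\subset U$, it solves the original equation weakly in $U\setminus E$ but not in $U$. It suffices to find such a function in $W^{s,1}_{\loc}(U)$, with $U=B_R$ in case (i) and $U=\R^n$ in case (ii).

Define
\[
\mathscr{F}(x,y,d)=\int_0^d\widetilde{\mathscr{A}}\left(x,y,\frac{\tau}{|x-y|}\right)\mathrm{d}\tau,\qquad J(u)=\iint\mathscr{F}(x,y,Du)\dd m.
\]
The function $\mathscr{F}$ is $C^1$ and $2\Lambda$-Lipschitz in $d$, and
\begin{equation}\label{eq-F-lower}
\mathscr{F}(x,y,d)\ge\frac\lambda2|d|-2\Lambda\min\{|d|,|x-y|\}.
\end{equation}

(ii) In this case $\mathscr{F}\ge0$ outside $\supp b$. Thus $\mathscr{F}$ is bounded below by the $m$-integrable function $-2\Lambda|x-y|\chi_{\supp b}$, and $J$ is defined and bounded below on all measurable functions. Also $J(0)=0$. By \eqref{eq-F-lower},
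\[
J(u)\ge\frac\lambda2[u]_{W^{s,1}(B_\rho)}-C(\rho)\qquad\text{for all }\rho>0.
\]
A minimizing sequence, normalized to have mean zero on $B$, is therefore bounded in every $W^{s,1}(B_\rho)$. A subsequence converges almost everywhere to some $u\in W^{s,1}_{\loc}(\R^n)$, which minimizes $J$ by Fatou's lemma. Differentiating $J(u+t\varphi)$ at $t=0$ by dominated convergence gives the required equation.

(i) For $M>0$, let $\mathscr{B}_M(x,z)=\mathscr{B}(x,\max\{-M,\min\{z,M\}\})$. It satisfies \eqref{eq-B1} and \eqref{eq-B2} with the same $f$. We minimize
\[
J_M(u)=J(u)+\int_B\int_0^{u(x)}\mathscr{B}_M(x,z)\dd z\dd x
\]
among $u\in W^{s,1}(\R^n)$ that vanish outside $B$. For these functions, put $\mathcal{R}(u)=\iint\min\{|Du|,|x-y|\}\dd m$. Splitting the integral at $|x-y|=\rho$ and optimizing in $\rho$ gives
\[
\mathcal{R}(u)\le C|B|^s\|u\|_{L^1}^{1-s}.
\]
As $\mathcal{R}$ is even and subadditive, it is continuous in $L^1(B)$. The inner integral in $J_M$ is at least $-f|u|$. Thus \eqref{eq-F-lower} and \eqref{eq-Sobolev} give
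\[
J_M(u)\ge\frac\lambda4[u]_s-C[u]_s^{1-s}.
\]
Consequently, the nonempty set $\{J_M\le0\}$ is bounded in $W^{s,1}(\R^n)$, uniformly in $M$.

Take a minimizing sequence $u_j$ converging in $L^1(B)$ and almost everywhere to $u_M$. Then $|u_j|\rightharpoonup|u_M|$ in $L^{n/(n-s)}(B)$, so $2\Lambda\mathcal{R}(u_j)+\int f|u_j|\dd x$ converges to the corresponding quantity for $u_M$. After adding this quantity to $J_M$, both integrands are nonnegative and Fatou's lemma applies. Hence $u_M$ is a minimizer.

Since $|\mathscr{B}_M|$ is dominated by a function in $L^1(B)$, we may differentiate as before. Thus $u_M$ is a solution in $B$ for the data $(\widetilde{\mathscr{A}},\mathscr{B}_M)$. Chebyshev's inequality and Lemma~\ref{lem-DG}, with empty singular set, give $|u_M|\le M_0$ in $B_R$, where $M_0$ is independent of $M$. The function $u_{M_0}$ is therefore a solution in $B_R$ for the data $(\widetilde{\mathscr{A}},\mathscr{B})$.
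\end{proof}

\section{Failure of the removable singularity theorem for weak solutions}\label{sec-weak}

In this section we prove Theorem~\ref{thm-wild}. We first extend the equation to families of probability measures.

A \emph{profile of height $H$} is a periodic Lipschitz function $F:\R^n\times\R\to[0,1]$ that is nondecreasing in the last variable $t$, equals $0$ for $t\le-H$, and equals $1$ for $t\ge H$. For each $x$, the probability measure $\nu_x=\nu_x^F=\partial_tF(x,t)\dd t$ is concentrated on the open interval
\[
Z_F(x)=\{t:0<F(x,t)<1\}.
\]
The function $F(x,\cdot)$ pushes $\nu_x$ forward to Lebesgue measure on $[0,1]$. For $r>0$ and $d\in\R$, put
\[
\mathcal{G}_F(x,y,r,d)=\iint G_s\left(\frac{d+t-\tau}{r}\right)\mathrm{d}\nu_x(t)\dd\nu_y(\tau).
\]
Since $G_s$ is odd,
\begin{equation}\label{eq-antisym}
\mathcal{G}_F(y,x,r,-d)=-\mathcal{G}_F(x,y,r,d),\qquad\mathcal{G}_F(x,x,r,0)=0.
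\end{equation}
Since $G_s$ is bounded and monotone, integration by parts shows that changing either distribution function by at most $\delta$ in the supremum norm changes $\mathcal{G}_F$ by at most $C\delta$. In particular, $\mathcal{G}_F$ is $C\Lip F$-Lipschitz in $(x,y,d)$, uniformly in $r$, and
\begin{equation}\label{eq-G-bound}
|\mathcal{G}_F(x,y,r,d)|\le C\min\{1,(|x-y|+|d|)\Lip F\}.
\end{equation}
Thus
\[
\mathscr{N}F(x)=\int_{\R^n}\mathcal{G}_F(x,x+z,|z|,0)\frac{\mathrm{d}z}{|z|^{n+s}}
\]
is a continuous periodic function. By \eqref{eq-scaling}, any two profiles satisfy
\begin{equation}\label{eq-stability}
\|\mathscr{N}F-\mathscr{N}F'\|_\infty\le C(\Lip F+\Lip F')^s\|F-F'\|_\infty^{1-s}.
\end{equation}
By \eqref{eq-antisym},
\begin{equation}\label{eq-N-weak}
\iint\mathcal{G}_F(x,y,|x-y|,0)D\varphi\dd m=2\int_{\R^n}\varphi\,\mathscr{N}F\dd x\qquad(\varphi\in C_c^\infty(\R^n)).
\end{equation}
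Our aim is to construct profiles with $\mathscr{N}F=0$ whose intervals $Z_F(x)$ shrink to points.

For a bounded Lipschitz function $\phi$ on $\R^{n+1}$, define the bounded continuous function
\[
L\phi(X)=\int_{\R^{n+1}}\frac{\phi(X+Y)-\phi(X)}{|Y|^{n+1+s}}\dd Y.
\]

\begin{lemma}\label{lem-quadratic}
Every profile satisfies $\mathscr{N}F(x)=\int_\R LF(x,t)\,\partial_tF(x,t)\dd t$.
\end{lemma}

\begin{proof}
Fix $z\ne0$ and put $\Gamma(d)=|z|^{-n-s}G_s(d/|z|)$. Then $\Gamma$ is odd and $\Gamma'(d)=(|z|^2+d^2)^{-(n+1+s)/2}$. Integration by parts gives
\begin{multline*}
\int_\R\bigl(F(x+z,\tau)-F(x,t)\bigr)\Gamma'(\tau-t)\dd\tau\\
=\Gamma(\infty)(1-2F(x,t))+\int\Gamma(t-\tau)\dd\nu_{x+z}(\tau).
\end{multline*}
The first term on the right has zero integral against $\nu_x$. Integrate against $\nu_x$, and then in $z$.
\end{proof}

We measure weak closeness by
\[
\|F-F'\|_*=\sup_{Q,t}\left|\int_Q(F-F')(x,t)\dd x\right|,
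\]
where $t\in\R$ and $Q$ runs over cubes of side at most $1$ parallel to the axes. The next lemma identifies oscillations that almost preserve $\mathscr{N}F$.

\begin{lemma}\label{lem-oscillation}
Let $F$ be a profile of height $H$. Let $\phi_0,\phi_1,\phi_2$ be periodic Lipschitz functions on $\R^{n+1}$ that vanish for $|t|\ge H$ and satisfy $\phi_i\phi_l=0$ for $i\ne l$. Assume that, for each $x$,
\[
\int\phi_1\dd\nu_x=\int\phi_2\dd\nu_x=0,\qquad0\le\int\phi_0\dd\nu_x\le1,
\]
and that the last integral equals $1$ unless $\phi_1(x,\cdot)=\phi_2(x,\cdot)=0$. Let $g_1,g_2$ be smooth $1$-periodic functions on $\R$ with mean zero, and let $\eps>0$.

Then there are smooth periodic functions $\xi_j(x)$, tending uniformly to zero, with the following property. If
\[
F_j=F+g_1(jx_1)\phi_1+g_2(jx_1)\phi_2+\xi_j\phi_0
\]
is a profile for all large $j$, then $\|F_j-F\|_*+\|\mathscr{N}F_j-\mathscr{N}F\|_\infty<\eps$ for all large $j$.
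\end{lemma}

\begin{proof}
On functions of $x_1$ alone, $L$ acts as an operator $L_1$ that multiplies $e^{2\pi ikx_1}$ by $-c|k|^s$, where $c>0$. Thus $L_1$ is a bijection on smooth $1$-periodic functions of mean zero. For such a function $g$ and any bounded Lipschitz $\phi$, we have
\begin{equation}\label{eq-commutator}
L\bigl(g(jx_1)\phi\bigr)=j^s(L_1g)(jx_1)\phi+o(1)
\end{equation}
uniformly as $j\to\infty$. Indeed, the remainder is exactly
\[
\int_{\R^{n+1}}g(jx_1+jY_1)\frac{\phi(X+Y)-\phi(X)}{|Y|^{n+1+s}}\dd Y.
\]
Inserting a smooth cutoff to $\delta<|Y|<1/\delta$ changes this integral by $O(\delta^{1-s}+\delta^s)$. For fixed $\delta$, the resulting integral is $O(1/j)$, by integration by parts in $Y_1$.

The functions $e_i(x)=\int LF\,\partial_t\phi_i\dd t$ are periodic. They are continuous because $LF$ is continuous and $x\mapsto\partial_t\phi_i(x,\cdot)$ is weakly-$*$ continuous in $L^\infty(-H,H)$. Given $\eps'>0$, choose smooth periodic $c_1,c_2$ with $|c_i+e_i|\le\eps'$, and set
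\[
\xi_j(x)=j^{-s}\sum_{i=1}^2c_i(x)(L_1^{-1}g_i)(jx_1).
\]
By \eqref{eq-commutator},
\[
LF_j=LF+j^s\sum_{i=1}^2(L_1g_i)(jx_1)\phi_i+\sum_{i=1}^2g_i(jx_1)c_i\phi_0+o(1).
\]
We integrate this against the probability measure $\partial_tF_j\dd t$. For all $i,l$, we have $\int\phi_i\partial_t\phi_l\dd t=0$: the integrand is an exact derivative if $i=l$, and vanishes almost everywhere otherwise. Hence $\int\phi_i\partial_tF_j\dd t=\int\phi_i\dd\nu_x$, and the terms of order $j^s$ vanish exactly. Lemma~\ref{lem-quadratic} gives
\[
\mathscr{N}F_j=\mathscr{N}F+\sum_{i=1}^2g_i(jx_1)\left(e_i+c_i\int\phi_0\dd\nu_x\right)+o(1).
\]
At each $x$, either $\int\phi_0\dd\nu_x=1$ or $e_1=e_2=0$. In both cases the expressions in parentheses have modulus at most $\eps'$. Finally, integration by parts in $x_1$ shows that $\|F_j-F\|_*\to0$. It remains to take $\eps'$ small.
\end{proof}

We call a profile $F'$ an \emph{$\eps$-refinement} of $F$ if $Z_{F'}(x)\subset Z_F(x)$ for all $x$ and
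\[
\|F'-F\|_*+\|\mathscr{N}F'-\mathscr{N}F\|_\infty<\eps.
\]
A refinement does not increase the height, and successive refinements compose with their errors added. The next lemma is the main step. Its proof uses a potential that decreases on every branch of an oscillation, much like the exit strategy in the game of Kohn--Serfaty~\cite{KS06}.

\begin{lemma}\label{lem-thinning}
Let $F$ be a profile, $t_1<t_2$, and $\eps>0$. There is an $\eps$-refinement $F'$ of $F$ such that no interval $Z_{F'}(x)$ contains $[t_1,t_2]$.
\end{lemma}

\begin{proof}
For any profile $F$, write
\[
p_1=F(x,t_1),\qquad p_2=1-F(x,t_2),\qquad p_0=1-p_1-p_2.
\]
Call $x$ \emph{bad} if $p_1p_2>0$, that is, if $[t_1,t_2]\subset Z_F(x)$. Refinements create no new bad points.

\emph{Step 1: a lower bound for $p_0$.} Let $H$ be the height of $F$ and replace $F$ by
\[
\max\bigl\{0,\min\{1,F+\gamma(2F-1+t/H)\}\bigr\},\qquad\gamma>0.
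\]
This profile equals $F$ wherever $F\in\{0,1\}$ and differs from $F$ by at most $2\gamma$. By \eqref{eq-stability}, it is an $\eps/2$-refinement for small $\gamma$. At its bad points, $p_0\ge\gamma(t_2-t_1)/H$. Fix $\beta\in(0,1/5)$ such that $p_0\ge5\beta$ at all bad points. Put $M=1/\beta$ and
\[
\Pi=(p_1+M)(p_2+M)=M^2+M(1-p_0)+p_1p_2.
\]
Then
\begin{equation}\label{eq-invariant}
\Pi\le M^2+M-4\qquad\text{at all bad points}.
\end{equation}
Conversely, \eqref{eq-invariant} implies that $p_0\ge4\beta$ at all bad points.

We claim that there is $\kappa=\kappa(\beta)\in(0,1)$ with the following property. Every profile satisfying \eqref{eq-invariant} has, for every $\eps'>0$, an $\eps'$-refinement whose potential $\Pi'$ satisfies
\begin{equation}\label{eq-decay}
\Pi'\le(1-\kappa^2/2)\Pi\qquad\text{at all points that remain bad}.
\end{equation}
Such a refinement again satisfies \eqref{eq-invariant}. Since always $\Pi\ge M^2$, no bad points remain after a number of refinements depending only on $\beta$. Thus the claim proves the lemma.

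\emph{Step 2: the perturbation.} Fix $\psi\in C_c^\infty((0,\beta/2))$ with $\int\psi=1$. For $p,r\in[0,1]$, put $\varrho(p)=\min\{p,\kappa(p+M)\}$ and
\[
\Phi(p,r)=
\begin{cases}
\varrho(p)\,r/p&\text{if }r<p,\\[2pt]
\varrho(p)\left[\left(1-\frac{2(r-p)}{\beta}\right)_+-\left(\frac p2+\frac\beta4\right)\psi(r-p)\right]&\text{if }r\ge p.
\end{cases}
\]
The function $\Phi$ is Lipschitz, since $\varrho(p)/p=1$ for small $p$. It vanishes for $r=0$ and for $r\ge p+\beta/2$. Moreover,
\[
\Phi(p,p)=\varrho(p),\qquad\int_0^1\Phi(p,r)\dd r=0\quad\text{if }p+\beta/2\le1.
\]
For $r<p$ we have $0\le\partial_r\Phi\le1$. We fix $\kappa$ so small that $|\partial_r\Phi|\le1/2$ for $r>p$.

Let $\zeta_0,\zeta_1:\R\to[0,1]$ be Lipschitz functions, with $\zeta_i=0$ on $(-\infty,(2+i)\beta]$ and $\zeta_i=1$ on $[(3+i)\beta,\infty)$. Define
\begin{gather*}
\phi_1=\zeta_1(p_0)\Phi(p_1,F),\qquad\phi_2=-\zeta_1(p_0)\Phi(p_2,1-F),\\
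\phi_0=\zeta_0(p_0)\psi(F-p_1-\beta/2).
\end{gather*}
All three functions vanish when $p_0\le2\beta$. Otherwise, $\phi_1,\phi_0,\phi_2$ can be nonzero only when $F$ lies in the respective disjoint intervals
\[
(0,p_1+\beta/2),\qquad(p_1+\beta/2,p_1+\beta),\qquad(1-p_2-\beta/2,1).
\]
Their integrals against $\nu_x$ are $0$, $\zeta_0(p_0)$, and $0$, respectively. Hence they satisfy the hypotheses of Lemma~\ref{lem-oscillation}.

Choose a smooth $1$-periodic function $g_1$ of mean zero such that $-1\le g_1\le1+\kappa/2$ and $g_1=-1$ on $[0,1/2]$. Put $g_2=g_1(\cdot+1/2)$. At every point, at least one of $g_1,g_2$ equals $-1$.

The functions in Lemma~\ref{lem-oscillation} have the form $F_j=P_j(x,F)$, where $P_j(x,0)=0$ and $P_j(x,1)=1$. The bounds on $\partial_r\Phi$ and $g_i$ show that $P_j(x,\cdot)$ is nondecreasing as soon as $\|\xi_j\|_\infty\|\psi'\|_\infty\le1$. Thus, for large $j$, $F_j$ is a profile and an $\eps'$-refinement of $F$.

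\emph{Step 3: decay of the potential.} Suppose that $x$ is bad for $F_j$. Then it is bad for $F$, so $\zeta_1(p_0)=1$. The new masses are
\[
p_i'=p_i+g_i(jx_1)\varrho(p_i)\qquad(i=1,2).
\]
By symmetry, assume that $g_1(jx_1)=-1$. Since $p_1'>0$, we must have $\varrho(p_1)=\kappa(p_1+M)$. Therefore
\[
p_1'+M=(1-\kappa)(p_1+M),\qquad p_2'+M\le(1+\kappa+\kappa^2/2)(p_2+M).
\]
Multiplying these relations gives \eqref{eq-decay}.
\end{proof}

We next remove the error by a vertical shift. It is essential that the size of the shift is controlled independently of the derivatives of the profile.

\begin{lemma}\label{lem-shift}
For each $H$ there is $c=c(n,s,H)>0$ with the following property. Let $F$ be a smooth profile of height $H$ such that $\|\mathscr{N}F\|_\infty\le c\eps$, where $\eps\in(0,1)$. Then there is a periodic Lipschitz function $w$ with $|w|\le\eps$ such that the profile $F^w(x,t)=F(x,t-w(x))$ satisfies $\mathscr{N}F^w=0$.
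\end{lemma}

\begin{proof}
Constants denoted by $C_F$ may depend on $F$. The function $\mathcal{G}_F$ is nondecreasing in $d$. With $c_0=(4n+(2H+1)^2)^{-(n+1+s)/2}$, it satisfies
\begin{equation}\label{eq-elliptic}
|z|^{-n-s}\partial_d\mathcal{G}_F(x,x+z,|z|,d)\ge c_0\qquad(z\in[1,2]^n,\ |d|\le1).
\end{equation}
We take $c=c_0/4$. Writing
\[
\mathcal{G}_F(x,y,r,d)=\iint G_s\left(\frac{t-\tau}r\right)\partial_tF(x,t-d)\,\partial_\tau F(y,\tau)\dd t\dd\tau,
\]
we see that its first and second derivatives in $(x,y,d)$ are bounded, uniformly in $r$. By \eqref{eq-antisym}, $(\nabla_x+\nabla_y)\mathcal{G}_F$ vanishes when $x=y$ and $d=0$. Hence
\begin{equation}\label{eq-translate}
|\mathcal{G}_F(x+h,y+h,r,d)-\mathcal{G}_F(x,y,r,d)|\le C_F|h|\min\{1,|x-y|+|d|\}.
\end{equation}

For $\delta\in(0,1)$ and continuous periodic $w$, put
\[
N_\delta[w](x)=\int_{|z|>\delta}\mathcal{G}_F\bigl(x,x+z,|z|,w(x)-w(x+z)\bigr)\frac{\mathrm{d}z}{|z|^{n+s}}.
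\]
This function has mean zero, by \eqref{eq-antisym} and periodicity. Since $0\le\partial_d\mathcal{G}_F\le C_F$, the map $w\mapsto w-\tau(\delta w+N_\delta[w])$ is a contraction in the supremum norm, with factor $1-\tau\delta$, when $\tau>0$ is small. Its fixed point $w=w_\delta$ satisfies
\begin{equation}\label{eq-penalized}
\delta w+N_\delta[w]=0.
\end{equation}
In particular, $w$ has mean zero.

For small $\delta$, \eqref{eq-G-bound} gives $\|N_\delta[0]\|_\infty\le c_0\eps/3$. Evaluate \eqref{eq-penalized} at a maximum point and at a minimum point of $w$. Using monotonicity and \eqref{eq-elliptic}, we obtain
\[
\int_{[0,1]^n}\min\{1,\max w-w\}\dd x\le\frac\eps3,\qquad\int_{[0,1]^n}\min\{1,w-\min w\}\dd x\le\frac\eps3.
\]
Adding these gives $\min\{1,\osc w\}\le2\eps/3$. Hence $\osc w\le\eps$ and $|w|\le\eps$.

Now fix $h\in\R^n$, and let $x_0$ be a maximum point of $v=w(\cdot+h)-w$. This function has mean zero, so $v(x_0)\ge0$. Subtract \eqref{eq-penalized} at $x_0$ from the same equation at $x_0+h$. The last arguments of $\mathcal{G}_F$ differ by $v(x_0)-v(x_0+z)\ge0$, whose integral over $z\in[1,2]^n$ is $v(x_0)$. Thus monotonicity, \eqref{eq-elliptic}, and \eqref{eq-translate} yield
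\[
c_0\max v\le C_F|h|\int_{|z|>\delta}\min\{1,|z|+|w(x_0)-w(x_0+z)|\}\frac{\mathrm{d}z}{|z|^{n+s}}.
\]
Bounding the minimum by $1$ shows first that $w$ is Lipschitz. Then \eqref{eq-scaling} gives $c_0\Lip w\le C_F(1+\Lip w)^s$. Since $s<1$, the functions $w_\delta$ are uniformly Lipschitz.

A subsequence converges uniformly, as $\delta\to0$, to a Lipschitz function $w$. By \eqref{eq-G-bound} and dominated convergence, \eqref{eq-penalized} becomes
\[
\int_{\R^n}\mathcal{G}_F\bigl(x,x+z,|z|,w(x)-w(x+z)\bigr)\frac{\mathrm{d}z}{|z|^{n+s}}=0.
\]
The left-hand side is $\mathscr{N}F^w(x)$.
\end{proof}

The two preceding lemmas give one stage of the construction. Let $S$ be as in Theorem~\ref{thm-wild}, and put $U_k=\{x:\dist(x,S)<1/k\}$, with $U_k=\emptyset$ if $S=\emptyset$.

\begin{proposition}\label{prop-stage}
Let $F$ be a profile with $\mathscr{N}F=0$, let $k\ge1$ be an integer, and let $\eps\in(0,1)$. There is a profile $F^*$ such that:
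\begin{enumerate}[(a)]
\item $\mathscr{N}F^*=0$ and $\|F^*-F\|_*\le\eps$;
\item for each $x\notin U_k$, there is $t_x\in Z_F(x)$ with $Z_{F^*}(x)\subset[t_x-\eps,t_x+\eps]$;
\item $F^*(x,k)<1$ for all $x\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $H\ge k+2$ so that $F$ has height $H-1$. Let $c$ be the constant in Lemma~\ref{lem-shift}, and put $\eps'=\eps/(2+\Lip F)$. Apply Lemma~\ref{lem-thinning} successively to the finitely many intervals $[i\eps/8,(i+1)\eps/8]$, $i\in\mathbb{Z}$, that meet $[-H,H]$. This gives a refinement $F'$ with
\[
\|F'-F\|_*<\eps',\qquad\|\mathscr{N}F'\|_\infty<c\eps',\qquad|Z_{F'}(x)|\le\eps/4\quad\text{for all }x.
\]
Choose $t_x$ with $F'(x,t_x)=1/2$. Then $t_x\in Z_F(x)$, and $t_x\in Z_{F'}(y)$ whenever $|y-x|<1/(2\Lip F')$. Consequently, the mollification $F''$ of $F'$ in $\R^{n+1}$ at any sufficiently small scale $\rho$ satisfies
\[
Z_{F''}(x)\subset[t_x-\eps/2,t_x+\eps/2]\qquad\text{for all }x.
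\]

Let $\zeta:\R^n\to[0,1]$ be smooth and periodic, with $\zeta=1$ on $S$ and $\zeta=0$ outside $U_k$. Let $V(t)$ be a smooth profile of height $H$, independent of $x$, with $V(k+1)<1$. For $\gamma\in(0,1)$, put
\[
\widetilde F=(1-\gamma\zeta)F''+\gamma\zeta V.
\]
This is a smooth profile of height $H$. For small $\rho$ and $\gamma$, \eqref{eq-stability} gives $\|\mathscr{N}\widetilde F\|_\infty\le c\eps'$, and also $\|\widetilde F-F\|_*\le\eps'$. Let $F^*=\widetilde F^w$ be given by Lemma~\ref{lem-shift}. Then $\mathscr{N}F^*=0$ and
\[
\widetilde F(x,t-\eps')\le F^*(x,t)\le\widetilde F(x,t+\eps').
\]
These inequalities imply (b) and (c), since $\eps'\le\eps/2<1$. Integrating them over cubes gives $\|F^*-F\|_*\le\eps'(1+\Lip F)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wild}]
Let $F_0$ be any profile independent of $x$. Then $\mathscr{N}F_0=0$ by \eqref{eq-antisym}. Put $\eps_1=1/2$. Given $F_{k-1}$ and $\eps_k$, obtain $F_k$ from Proposition~\ref{prop-stage}, and put $\ell_k=2+\Lip F_k$.

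By (c) and periodicity, we can choose $\gamma_k\in(0,1/4]$ and $0<r_k\le\ell_k^{-k}$ such that $F_k(\cdot,k)\le1-\gamma_k$ on every cube of side $r_k$ centered at a point of $S$. Set $\eps_{k+1}=\min\{\eps_k/2,\gamma_kr_k^n/4\}$. Then
\begin{equation}\label{eq-Cauchy}
\|F_j-F_k\|_*\le\gamma_kr_k^n/2\qquad(j>k).
\end{equation}

The function $u_k(x)=\int t\dd\nu_x^{F_k}(t)$ is continuous and periodic, and $u_k(x)\in Z_{F_k}(x)$. By (b), outside $U_k$ we have $|Z_{F_k}(x)|\le2\eps_k$ and $|u_{k+1}-u_k|\le3\eps_k$. Thus $u_k$ converges locally uniformly in $\R^n\setminus S$ to a continuous periodic function $u$. We set $u=0$ on $S$. This proves (i).

For $x\notin S$, the intervals $Z_{F_k}(x)$ shrink to $u(x)$. Since $|S|=0$,
\[
\mathcal{G}_{F_k}(x,y,|x-y|,0)\to G_s\left(\frac{u(x)-u(y)}{|x-y|}\right)\qquad\text{for almost every }(x,y).
\]
By \eqref{eq-N-weak} and dominated convergence, $u$ is a weak solution of \eqref{eq-NMSE} in $\R^n$.

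Also $F_j(x,t)\to\chi_{\{u\le t\}}(x)$ whenever $x\notin S$ and $u(x)\ne t$. Therefore \eqref{eq-Cauchy} gives
\begin{equation}\label{eq-distribution}
\left||Q\cap\{u\le t\}|-\int_QF_k(x,t)\dd x\right|\le\frac{\gamma_k}2|Q|
\end{equation}
for every cube $Q$ of side $r_k$ parallel to the axes. This holds first for all but countably many $t$, and then for every $t$ by right continuity. If $Q$ is centered at a point of $S$, taking $t=k$ gives $|Q\cap\{u>k\}|\ge\gamma_k|Q|/2>0$. This proves (ii).

Finally, for any such cube, wherever it is centered, \eqref{eq-distribution} implies
\[
|Q\cap\{t<u\le t+1/(4\ell_k)\}|\le\left(\tfrac14+\gamma_k\right)|Q|\le\tfrac12|Q|\qquad(t\in\R).
\]
Thus, for each $x\in Q$, the inequality $|u(x)-u(y)|\ge1/(8\ell_k)$ holds for $y$ in at least half of $Q$. For $\sigma\in(0,1)$, it follows that
\[
[u]_{W^{\sigma,1}(Q)}\ge c(n)\,\ell_k^{-1}r_k^{-\sigma}|Q|\ge c(n)\,\ell_k^{k\sigma-1}|Q|.
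\]
Given a ball $B$ and large $k$, disjoint cubes of this size contained in $B$ fill at least half of $B$. Summing over them and letting $k\to\infty$ gives $[u]_{W^{\sigma,1}(B)}=\infty$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber51}
L.~Bers.
\newblock Isolated singularities of minimal surfaces.
\newblock {\em Ann. of Math. (2)}, 53:364--386, 1951.

\bibitem{CC19}
X.~Cabr\'e and M.~Cozzi.
\newblock A gradient estimate for nonlocal minimal graphs.
\newblock {\em Duke Math. J.}, 168(5):775--848, 2019.

\bibitem{CRS10}
L.~Caffarelli, J.-M. Roquejoffre, and O.~Savin.
\newblock Nonlocal minimal surfaces.
\newblock {\em Comm. Pure Appl. Math.}, 63(9):1111--1144, 2010.

\bibitem{CT22}
M.~Colombo and R.~Tione.
\newblock Non-classical solutions of the $p$-Laplace equation.
\newblock arXiv:2201.07484, 2022.

\bibitem{CL21}
M.~Cozzi and L.~Lombardini.
\newblock On nonlocal minimal graphs.
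\newblock {\em Calc. Var. Partial Differential Equations}, 60(4):Paper No. 136, 2021.

\bibitem{DGS65}
E.~De~Giorgi and G.~Stampacchia.
\newblock Sulle singolarit\`a eliminabili delle ipersuperficie minimali.
\newblock {\em Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat. (8)}, 38:352--357, 1965.

\bibitem{DNPV12}
E.~Di~Nezza, G.~Palatucci, and E.~Valdinoci.
\newblock Hitchhiker's guide to the fractional Sobolev spaces.
\newblock {\em Bull. Sci. Math.}, 136(5):521--573, 2012.

\bibitem{IS94}
T.~Iwaniec and C.~Sbordone.
\newblock Weak minima of variational integrals.
\newblock {\em J. Reine Angew. Math.}, 454:143--161, 1994.

\bibitem{Kim25}
M.~Kim.
\newblock Removable singularities for nonlocal minimal graphs.
\newblock arXiv:2501.14299, 2025.

\bibitem{KL24}
M.~Kim and S.-C. Lee.
\newblock Singularities of solutions of nonlocal nonlinear equations.
\newblock arXiv:2410.13292, 2024.

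\bibitem{KS06}
R.~V. Kohn and S.~Serfaty.
\newblock A deterministic-control-based approach to motion by curvature.
\newblock {\em Comm. Pure Appl. Math.}, 59(3):344--407, 2006.

\bibitem{LLN26}
P.~Lahti, Y.~Li, and K.~Nguyen.
\newblock Weak Harnack inequality and Cartan property for nonlocal $W^{s,1}$-minimizers.
\newblock arXiv:2603.21121, 2026.

\bibitem{Lew93}
J.~L. Lewis.
\newblock On very weak solutions of certain elliptic systems.
\newblock {\em Comm. Partial Differential Equations}, 18:1515--1537, 1993.

\bibitem{Mat95}
P.~Mattila.
\newblock {\em Geometry of Sets and Measures in Euclidean Spaces}.
\newblock Cambridge University Press, 1995.

\bibitem{Mir77}
M.~Miranda.
\newblock Sulle singolarit\`a eliminabili delle soluzioni dell'equazione delle superficie minime.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 4(1):129--132, 1977.

\bibitem{MS03}
S.~M\"uller and V.~\v{S}ver\'ak.
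\newblock Convex integration for Lipschitz mappings and counterexamples to regularity.
\newblock {\em Ann. of Math. (2)}, 157(3):715--742, 2003.

\bibitem{Nas54}
J.~Nash.
\newblock $C^1$ isometric imbeddings.
\newblock {\em Ann. of Math. (2)}, 60:383--396, 1954.

\bibitem{Nit65}
J.~C.~C. Nitsche.
\newblock \"Uber ein verallgemeinertes Dirichletsches Problem f\"ur die Minimalfl\"achengleichung und hebbare Unstetigkeiten ihrer L\"osungen.
\newblock {\em Math. Ann.}, 158:203--214, 1965.

\bibitem{Pal26}
G.~Palatucci.
\newblock A Serrin-type nonlocal removability criterion.
\newblock Preprint, 2026, \url{https://cvgmt.sns.it/paper/7875/}.

\bibitem{PS20}
A.~C. Ponce and D.~Spector.
\newblock A boxing inequality for the fractional perimeter.
\newblock arXiv:1703.06195, 2017.

\bibitem{Sch16}
A.~Schikorra.
\newblock Nonlinear commutators for the fractional $p$-Laplacian and applications.
\newblock {\em Math. Ann.}, 366:695--720, 2016.

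\bibitem{Ser65}
J.~Serrin.
\newblock Removable singularities of solutions of elliptic equations. II.
\newblock {\em Arch. Rational Mech. Anal.}, 20:163--169, 1965.

\bibitem{Sim77}
L.~Simon.
\newblock On a theorem of de Giorgi and Stampacchia.
\newblock {\em Math. Z.}, 155(2):199--204, 1977.

\end{thebibliography}
\end{document}
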